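\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oscr}{\mathcal O}
\newcommand{\Bscr}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\sgn}{\mathrm{sgn}}

\title[Cohen--Macaulay strata of reflection arrangements]
{Cohen--Macaulay strata of the reflection arrangements of type $B$
and of the groups $G(\ell,1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

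\begin{document}

\begin{abstract}
We determine when the union of the translates of a flat under the Weyl group of type $B_n$, or
under the group $G(\ell,1,n)$, is Cohen--Macaulay. Such a union is described by a partition $\la$
and by the number $z$ of vanishing coordinates. The answer is expressed through the last syzygies
of the type $A$ arrangement attached to $\la$. It is not monotone in $z$. The proof combines the
equivariant cohomology of subvarieties of Springer fibers, a Laplacian estimate for chessboard
complexes, and the action of Dunkl operators on local cohomology.
\end{abstract}
\maketitle

\section*{Introduction}

Let $W$ be a finite reflection group acting on a complex vector space. A \emph{flat} is an
intersection of reflecting hyperplanes. By a \emph{stratum} we mean the union of all
$W$-translates of a flat, with the reduced scheme structure. We are interested in the problem of
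deciding which strata are Cohen--Macaulay.

For the symmetric group $S_k$ the strata are numbered by partitions $\la$ of $k$: the stratum
$X_\la\subset\C^k$ is the union of the translates of the subspace
$$u_1=\ldots=u_{\la_1},\quad u_{\la_1+1}=\ldots=u_{\la_1+\la_2},\quad\ldots$$
Etingof, Gorsky and Losev \cite{EGL} used rational Cherednik algebras to prove that
$X_{(m^p,1^s)}$ is Cohen--Macaulay when $s<m$ or $m=2$. General partitions were studied by
Brookner, Corwin, Etingof and Sam \cite{BCES} and by Etingof and Rains \cite{ER}, who showed that
the Cohen--Macaulay property is rare. For example, it fails as soon as $\la$ has four distinct
parts.

For the other infinite series of reflection groups, Cherednik algebras give some sufficient
conditions (see \cite{EGL}, \cite{Gr2}), but to our knowledge the problem has remained open. In
this paper we solve it, in terms of type $A$ data, for $G(\ell,1,n)=(\mu_\ell)^n\rtimes S_n$ with
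$\ell\ge2$. The case $\ell=2$ is the Weyl group of type $B_n$.

Let $\la$ be a partition of $k\ge1$ with $r$ parts, let $z\ge0$, and set $n=k+z$. Define
$$Y_{\la,z}=S_n\cdot(X_\la\times\{0\})\subset\C^n,\qquad
X_{\la,z}=\{x\in\C^n\ |\ (x_1^\ell,\ldots,x_n^\ell)\in Y_{\la,z}\}.$$
The varieties $X_{\la,z}$ are exactly the nonzero strata of $G(\ell,1,n)$. Each of $X_\la$,
$Y_{\la,z}$ and $X_{\la,z}$ has pure dimension $r$. If $X_\la$ is Cohen--Macaulay, its last
syzygies form the $S_k$-representation
$$\Tor_{k-r}^{\C[u_1,\ldots,u_k]}(\C[X_\la],\C).$$
We denote by $\rho(\la)$ the largest number of rows in the Young diagram of an irreducible
constituent of this representation.

\begin{thmA}
Let $\ell\ge2$. The stratum $X_{\la,z}$ is Cohen--Macaulay if and only if $X_\la$ is
Cohen--Macaulay and at least one of the following conditions holds:

{\rm (a)} $z=0$, or all parts of $\la$ are equal;

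{\rm (b)} $\la=(m^p,1^s)$ and $z+s<m$;

{\rm (c)} $z\ge\rho(\la)-1$.
\end{thmA}

We also compute the threshold in (c) for the partitions found in \cite{EGL} and for two further
families.

\begin{thmB}
Let $p\ge1$.

{\rm (i)} If $0<s<m$ then $\rho(m^p,1^s)=m+1$.

{\rm (ii)} For every $s\ge0$ one has $\rho(2^p,1^s)=s+2$.

{\rm (iii)} Let $\la=(a,b)$ with $a>b$, or $\la=(2m,m^s)$. If $X_\la$ is Cohen--Macaulay then
$\rho(\la)=|\la|$.
\end{thmB}

Thus, for $0<s<m$ the stratum $X_{(m^p,1^s),z}$ fails to be Cohen--Macaulay precisely in the window
$$m-s\le z\le m-1,$$
and $X_{(2^p,1^s),z}$ fails precisely for $1\le z\le s$. For example, $X_{(4,1,1),z}$ is
Cohen--Macaulay for every $z$ other than $2$ and $3$. For arbitrary $\la$ we show in addition that
$X_{\la,z}$ and $X_\la$ have the same depth once $z\ge|\la|-1$ (Corollary \ref{stable-cor}).

Theorem A also applies to most strata of the groups $G(\ell,e,n)$. The stabilizer of a flat in
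$G(\ell,1,n)$ contains the rescalings of each block of coordinates and of each vanishing
coordinate. Hence the components of $X_{\la,z}$ form a single $G(\ell,e,n)$-orbit unless $z=0$ and
$\gcd(e,\la_1,\ldots,\la_r)>1$. We do not treat these exceptional orbits. In type $D_n$ they are
the ones for which $z=0$ and all parts of $\la$ are even. We also add nothing to the classification
in type $A$ itself.

Let us indicate where the three conditions come from. For equal parts, we express the relevant
coordinate rings through the equivariant cohomology of projective varieties without odd cohomology.
The link between Springer fibers and linear arrangements is due to Goresky--MacPherson \cite{GM} and
Kumar--Procesi \cite{KP}, and Polishchuk and Van den Bergh \cite[\S3.5]{PV} applied it to
$X_{(m^p)}$. We extend their argument to certain closed subvarieties of Springer fibers. Under
condition (b), local cohomology vanishes because a block of category $\Oscr$ has no
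finite-dimensional modules. This adapts the method of \cite{EGL}. Condition (c) comes from a
functor that inserts $z$ zero coordinates. Its kernel is the Stanley--Reisner ring of a chessboard
complex. This ring need not be Cohen--Macaulay, but the failure is confined to Young diagrams with
at least $z+2$ rows.

Section \ref{prelim-sec} contains a reduction to the symmetric group and the facts we need on
chessboard complexes and category $\Oscr$. In Section \ref{large-sec} we settle the range
$z\ge\la_1-1$, and in Section \ref{Springer-sec} the case of equal parts. Section \ref{small-sec}
deals with the remaining values of $z$ and completes the proof of Theorem A. Theorem B is proved in
Section \ref{rho-sec}.

\medskip

\noindent
{\it Conventions}. The ground field is $\C$, and CM stands for Cohen--Macaulay. For a graded module
$N$, we write $H^i_+(N)$ for local cohomology with respect to the irrelevant ideal; depth is taken
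at the same ideal. We denote by $S^\alpha$ the irreducible representation of a symmetric group with
Young diagram $\alpha$. A representation \emph{has at most $h$ rows} if all its constituents do.
Equivalently, it has no nonzero vector transforming by the sign character of a subgroup $S_{h+1}$
permuting $h+1$ of the letters. Throughout,
$$P=\C[u_1,\ldots,u_k],\qquad M=\C[X_\la],\qquad T_i=\Tor_i^P(M,\C),\qquad c=k-r,$$
and $F_\bullet=P\ot T_\bullet$ is the $S_k$-equivariant minimal resolution of $M$. For $t\le k$ we
set $P_t=\C[u_1,\ldots,u_t]$. For commutative algebra we refer to \cite{BH}.

\section{Preliminaries}\label{prelim-sec}

\subsection{Reduction to the symmetric group}

Let $0\le t\le k$. An injection $f:\{1,\ldots,t\}\to\{1,\ldots,t+z\}$ defines a linear embedding
$\iota_f:\C^k\to\C^n$, $u\mapsto y$, by
$$y_{f(i)}=u_i\ \ (i\le t),\qquad y_{i+z}=u_i\ \ (i>t),$$
the other $z$ coordinates being zero. Set $Y^{(t)}=\bigcup_f\iota_f(X_\la)$. This is the union of
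those components of $Y_{\la,z}$ on which none of the last $k-t$ coordinates vanishes identically.
In particular, $Y^{(0)}\simeq X_\la$ and $Y^{(k)}=Y_{\la,z}$.

\begin{lem}\label{reduction-lem}
One has $\depth\C[X_{\la,z}]=\min_{0\le t\le k}\depth\C[Y^{(t)}]$. Hence $X_{\la,z}$ is CM if and
only if all $Y^{(t)}$ are CM, and this condition does not depend on $\ell\ge2$.
\end{lem}

\begin{proof}
Put $y_i=x_i^\ell$. The ideal of $X_{\la,z}$ is $(\mu_\ell)^n$-stable, so it is compatible with the
decomposition $\C[x]=\bigoplus_a x^a\C[y]$, where $0\le a_i<\ell$. Let $S=\{i\ |\ a_i\ne0\}$. A
polynomial $x^ag(y)$ vanishes on $X_{\la,z}$ exactly when $g$ vanishes on every component of
$Y_{\la,z}$ on which $\prod_{i\in S}y_i$ is not identically zero. So the corresponding summand of
$\C[X_{\la,z}]$ is zero for $|S|>k$. Otherwise it is $\C[Y^{(k-|S|)}]$, up to a permutation of the
variables. Since $\ell\ge2$, every subset $S$ occurs.
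\end{proof}

\subsection{Local structure}

Suppose that $v\in X_{\la,z}$ has $n_0$ zero coordinates, and that the distinct nonzero numbers
among the $v_i^\ell$ have multiplicities $n_1,\ldots,n_g$. Listing the components through $v$, we
see that the germ of $X_{\la,z}$ at $v$ is isomorphic to the germ at the origin of
\begin{equation}\label{local-eq}
\bigcup X_{\mu^0,z}\times X_{\mu^1}\times\ldots\times X_{\mu^g}.
\end{equation}
Here the union is over all ways to distribute the parts of $\la$ among partitions $\mu^i$ with
$|\mu^0|=n_0-z$ and $|\mu^i|=n_i$ for $i>0$, and $X_{\emptyset,z}$ is a point. Recall that a
product of varieties is CM if and only if each factor is.

\subsection{Chessboard complexes}

Let $R_t$ be the quotient of the polynomial ring in variables $e_{ij}$, $1\le i\le t$,
$1\le j\le t+z$, by all products of two distinct variables in the same row or in the same column.
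It is the Stanley--Reisner ring of the complex of non-attacking rook placements on a $t\times(t+z)$
board. The group $S_t$ acts by permuting rows. We make $R_t$ a $P_t$-algebra by
$u_i=\sum_je_{ij}$. It is finite over $P_t$, since $e_{ij}^2=u_ie_{ij}$.

Garst \cite{Garst} proved that $R_t$ is CM if and only if $t\le z+1$. We need an equivariant
refinement. The Laplacian used below was diagonalized by Friedman and Hanlon \cite{FH}; we include
the calculation.

\begin{lem}\label{chess-lem}
{\rm (i)} Let $\alpha$ be a partition of $t$ with at most $z+1$ rows. Then $S^\alpha$ does not
occur in $H^i_+(R_t)$ for $i<t$. Hence $(S^\alpha\ot R_t)^{S_t}$ is free over $P_t^{S_t}$.

\noindent
{\rm (ii)} Let $t=z+2$. Then the $P_t$-module $R_t$ is locally free away from the origin and has
projective dimension $1$. The group $S_t$ acts trivially on $E=\Tor_1^{P_t}(R_t,\C)\ne0$.
\end{lem}

\begin{proof}
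(i) Let $C_j$ be the space of oriented placements of $j\ge0$ rooks, with the inner product making
distinct placements orthonormal. Let $\partial:C_j\to C_{j-1}$ be the boundary map, and let
$\square=\partial\partial^*+\partial^*\partial$. Assume $j<t$. A placement leaves $a=t-j\ge1$ rows
and $b=a+z$ columns empty. By the definitions, $\square$ sends a placement to $(j+ab)$ times itself
plus the sum of all placements obtained by moving one rook along its row to an empty column, or
along its column to an empty row.

Let $\Omega$ be the sum of all transpositions of rows and all transpositions of columns.
Transposing two empty rows, or two empty columns, does nothing. Transposing two occupied rows, and
transposing the corresponding two columns, give the same placement with opposite orientations.
Therefore
$$\square=j+ab-\binom a2-\binom b2+\Omega.$$

The representation $C_j$ of $S_t\times S_{t+z}$ is induced from the representation
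$\bigoplus_{|\gamma|=j}S^\gamma\boxtimes S^{\gamma'}$ of
$(S_j\times S_a)\times(S_j\times S_b)$, where $\gamma'$ is the transposed diagram and $S_a$, $S_b$
act trivially. So for every constituent $S^\alpha\boxtimes S^\beta$ there is a $\gamma$ such that
$\alpha/\gamma$ and $\beta/\gamma'$ are horizontal strips. On this constituent $\Omega$ acts by the
sum of the contents (column minus row) of the boxes of $\alpha$ and of $\beta$. The contributions
of $\gamma$ and $\gamma'$ cancel.

The $a$ boxes of $\alpha/\gamma$ lie in distinct columns and in the first $z+1$ rows, so they
contribute at least $\binom a2-az$. A box of $\beta/\gamma'$ in column $i$ has content
$i-1-\gamma_i$, so these boxes contribute at least $\binom b2-j$. Thus the eigenvalue of $\square$
is at least $ab-az=a^2>0$. It follows that $S^\alpha$ does not occur in the homology of $C_\bullet$
in degrees $j<t$.

By Hochster's formula \cite[\S5.3]{BH}, each nonzero multigraded piece of $H^i_+(R_t)$ is the
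cohomology of the link of a placement of $h$ rooks, in the degree corresponding to $i-h$ rooks.
This link is the chessboard complex of size $(t-h)\times(t-h+z)$, and the stabilizer of the
multidegree is $S_{t-h}$. For $i<t$ we have just seen that every constituent of this cohomology has
at least $z+2$ rows. The same is then true after induction to $S_t$.

(ii) For $t=z+2$ and $i<t$, the argument above shows that only $h=0$ contributes. So $H^i_+(R_t)$
is a finite-dimensional multiple of $\sgn$, and $R_t$ is locally free away from the origin. The
multiplicity of $\sgn$ in $C_j$ is zero for $j<t-1$, and equals $\binom{2t-2}{j}$ for $j=t-1$ and
$j=t$. Hence $H^i_+(R_t)=0$ for $i<t-1$, whereas $H^{t-1}_+(R_t)\neq0$.

Finally, for an equivariant graded $P_t$-module $N$ of depth $d$, the Koszul complex gives
\begin{equation}\label{socle-eq}
\soc H^d_+(N)\simeq\Ext^d_{P_t}(\C,N)\simeq\Tor^{P_t}_{t-d}(N,\C)\ot\sgn.
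\end{equation}
Applied to $N=R_t$, this shows that $S_t$ acts trivially on $E$.
\end{proof}

\subsection{Category $\Oscr$}\label{O-sec}

We recall some facts from \cite{GGOR}. Let $W$ be a Weyl group acting on $V$. The rational
Cherednik algebra $H$ is generated by $W$, $\C[V]$ and the commuting Dunkl operators $D_i$. Its
category $\Oscr$ consists of the modules that are finitely generated over $\C[V]$ and on which the
$D_i$ act locally nilpotently. It contains all finite-dimensional modules.

This is a highest weight category, with standard objects $\Delta(\tau)=\C[V]\ot\tau$, costandard
objects $\nabla(\tau)$ and simple objects $L(\tau)$, where $\tau$ runs through irreducible
representations of $W$. The modules $\Delta(\tau)$ and $\nabla(\tau)$ have the same composition
factors. The module $\nabla(\tau)$ is coinduced from $W\ltimes\C[V]$, so
\begin{equation}\label{costandard-eq}
\begin{gathered}
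\Hom_H(N,\nabla(\tau))=\Hom_W(N/\C[V]_+N,\tau),\\
\Ext^*_H(\Delta(\sigma),\nabla(\tau))=0\ \text{ for }\sigma\ne\tau.
\end{gathered}
\end{equation}

Invariant polynomials act locally ad-nilpotently on $H$, so they can be inverted. If $N$ is an
$H$-module, its \v Cech complex for a set of basic invariants is therefore a complex of
$H$-modules. In particular, each $H^i_+(N)$ is an $H$-module.

\section{Many vanishing coordinates}\label{large-sec}

In this section we relate the Cohen--Macaulay property of $X_{\la,z}$ to the syzygies of $X_\la$.

\subsection{Inserting zeros}

For $0\le t\le k$ consider the algebra
$$A_t=(M\ot_{P_t}R_t)^{S_t}.$$
It is finite over the polynomial ring $Q_t=P^{S_t}$. Put $\pi=u_1\cdots u_t\in Q_t$.

\begin{lem}\label{reduced-lem}
If $\pi$ is not a zero divisor in $A_t$ then $A_t\simeq\C[Y^{(t)}]$.
\end{lem}

\begin{proof}
Set $y_j=\sum_ie_{ij}$ for $j\le t+z$, and $y_{i+z}=u_i$ for $i>t$. The sum of the monomials in an
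$S_t$-orbit in $R_t$ is a monomial in $y_1,\ldots,y_{t+z}$. Hence the $y_j$ generate
$(P\ot_{P_t}R_t)^{S_t}$, and therefore they generate its quotient $A_t$.

The irreducible components of the spectrum of $R_t$ are copies of $\C^t$, numbered by the
injections $f$, and they meet only over $\pi=0$. So
$(M\ot_{P_t}R_t)[\pi^{-1}]=\prod_fM[\pi^{-1}]$. By assumption, $A_t$ embeds into this product. The
resulting map from $\C[y]$ has components $\iota_f^*$. Since $\pi$ is nonzero on every component of
$X_\la$, the kernel of this map is the ideal of $Y^{(t)}$.
\end{proof}

\begin{cor}\label{stable-cor}
For any $\la$ one has $\depth\C[X_{\la,z}]\le\depth\C[X_\la]$, with equality if $z=0$ or
$z\ge k-1$.
\end{cor}

\begin{proof}
The inequality and the case $z=0$ follow from Lemma \ref{reduction-lem}. If $z\ge k-1$ then $R_t$
is free over $P_t$ for all $t\le k$, by Lemma \ref{chess-lem}(i). So the $Q_t$-module $A_t$ is a
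direct summand of a sum of copies of $M$. Thus $A_t=\C[Y^{(t)}]$ and $\depth A_t\ge\depth M$.
\end{proof}

\subsection{The last syzygies}

\begin{lem}\label{last-lem}
If $X_\la$ is CM then every $T_i$ has at most $\rho(\la)$ rows.
\end{lem}

\begin{proof}
Put $t=\rho(\la)+1$; we may assume $t\le k$. Let $K_\bullet$ be the part of the Koszul complex of
$u_1,\ldots,u_t$ on $M$ that transforms by the sign character of $S_t$. It has the same homology as
the sign part of $F_\bullet\ot_{P_t}\C$. The latter is a minimal complex of free modules over
$P'=\C[u_{t+1},\ldots,u_k]$, and it vanishes in degrees $\ge c$ by the choice of $t$. We have to
show that it is zero.

Suppose it is not. Then it has nonzero homology. Choose an irreducible component $Z$ of the support
of the homology, viewed as a subvariety of $\{u_1=\ldots=u_t=0\}\subset\C^k$, and put
$\delta=\dim Z$. Let $j$ be maximal such that $H_j(K_\bullet)$ is nonzero at the generic point of
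$Z$. The local ring of $P'$ at this point is regular of dimension $k-t-\delta$, and the homology
has finite length over it. So the tensor product of our free complex with the residue field has
nonzero homology in degree $j+k-t-\delta$. Hence $j+k-t-\delta<c$, that is,
\begin{equation}\label{ineq-eq}
t-j>r-\delta.
\end{equation}

As a $Q_t$-module, $K_j$ is the space of elements of $M$ that are invariant under $S_j$ and
anti-invariant under the complementary subgroup $S_{t-j}\subset S_t$. Let $L$ be a component of
$X_\la$ containing $Z$. The intersection of $L$ with $\{u_1=\ldots=u_t=0\}$ has dimension at least
$\delta$, so the first $t$ coordinates lie in at most $r-\delta$ of the $r$ blocks of $L$. By
\eqref{ineq-eq}, two of the coordinates permuted by $S_{t-j}$ agree on $L$.

Thus every element of $K_j$ vanishes on all components of $X_\la$ containing $Z$. Since $M$ is
reduced and $S_t$ fixes $Z$ pointwise, $K_j$ vanishes at the generic point of the image of $Z$ in
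$\C^k/S_t$. This contradicts the choice of $j$.
\end{proof}

\subsection{The criterion}

\begin{prop}\label{large-prop}
Assume that $X_\la$ is CM.

\noindent
{\rm (i)} If $z\ge\rho(\la)-1$ then $X_{\la,z}$ is CM.

\noindent
{\rm (ii)} If $z\ge1$ and $\la_1-1\le z\le\rho(\la)-2$ then $X_{\la,z}$ is not CM.
\end{prop}

\begin{proof}
(i) Fix $t\le k$ and consider the complex $(F_\bullet\ot_{P_t}R_t)^{S_t}$. Its terms are
$(T_i\ot R_t)^{S_t}[u_{t+1},\ldots,u_k]$ for $0\le i\le c$. They are free over $Q_t$, by Lemmas
\ref{last-lem} and \ref{chess-lem}(i). The homology is supported on $X_\la/S_t$, which has
codimension $c$. By the acyclicity lemma, the complex is a resolution of $A_t$. So $A_t$ is CM of
dimension $r$, and its associated primes correspond to components of $X_\la/S_t$. In particular,
$\pi$ is not a zero divisor. Now apply Lemmas \ref{reduced-lem} and \ref{reduction-lem}.

(ii) Take $t=z+2\le k$ and put $N=M\ot_{P_t}R_t$. By Lemma \ref{chess-lem}(ii),
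$\Tor_1^{P_t}(M,R_t)$ is a submodule of $M\ot E$ killed by a power of $u_1$, so it is zero. Hence
the minimal resolution of $N$ is the tensor product of those of $M$ and $R_t$. It has length $c+1$,
and $\Tor^P_{c+1}(N,\C)=T_c\ot E$. As in \eqref{socle-eq}, we get an isomorphism of
$S_t$-representations
$$\soc H^{r-1}_+(N)\simeq T_c\ot E\ot\sgn.$$
Since $t\le\rho(\la)$, the right side has a nonzero invariant vector. Therefore
$H^{r-1}_+(A_t)\ne0$.

It remains to check the hypothesis of Lemma \ref{reduced-lem}. Since $t>\la_1$, the first $t$
coordinates meet at least two blocks of any component of $X_\la$. So a prime $\mathfrak p$ in the
support of $N$ that contains $u_1,\ldots,u_t$ has height at least $c+2$, which gives
$\depth N_{\mathfrak p}\ge1$. At every other prime, $N$ is locally a sum of copies of $M$. Thus
every associated prime of $N$ is a minimal prime of $M$, and $\pi$ is not a zero divisor.
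\end{proof}

\section{Equal parts}\label{Springer-sec}

\subsection{Some subvarieties of Springer fibers}

Let $e$ be a nilpotent operator on an $n$-dimensional space $U\oplus U_0$, preserving both
summands. For $0\le d\le\dim U$, let $\Bscr_d$ be the variety of $e$-stable complete flags
$V_\bullet$ such that $V_d\subset U$. Put $y_i=c_1(V_i/V_{i-1})$.

\begin{lem}\label{Springer-lem}
The algebra $H^*(\Bscr_d,\C)$ is generated by $y_1,\ldots,y_n$. In particular, it is concentrated
in even degrees.
\end{lem}

\begin{proof}
For $d=0$ this is Spaltenstein's theorem \cite{Spalt}. We follow his method and use induction on
$d$.

For $d>0$, the line $V_1$ defines a map $\Bscr_d\to\PP(\ker e|_U)$. Choose a complete flag
$\PP^0\subset\PP^1\subset\ldots$ in this projective space that refines the filtration by the images
of the powers of $e|_U$. Let $Z_j$ be the preimage of $\PP^j$. The centralizer of $e|_U$ acts on
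$\Bscr_d$, and it induces on $\ker e|_U$ all automorphisms preserving this filtration. Hence
$Z_j\setminus Z_{j-1}$ is a homogeneous fiber bundle over the affine space
$\PP^j\setminus\PP^{j-1}$. Its fiber is the variety $\Bscr_{d-1}$ for $(U/V_1)\oplus U_0$.

By induction, $H^*_c(Z_j\setminus Z_{j-1})$ is even. It is spanned by the products of polynomials
in $y_2,\ldots,y_n$ with the pull-back of the class of a point in the base. The image of this
pull-back in $H^*(Z_j)$ is $\pm y_1^j$. The assertion now follows by induction on $j$ from the
exact sequences
$$H^*_c(Z_j\setminus Z_{j-1})\to H^*(Z_j)\to H^*(Z_{j-1}).\qedhere$$
\end{proof}

\subsection{Equivariant cohomology}

\begin{prop}\label{equal-prop}
The stratum $X_{(m^p),z}$ is CM for all $m$, $p$ and $z$.
\end{prop}

\begin{proof}
Let $e$ have $p$ Jordan blocks $U_1,\ldots,U_p$ of size $m$ on $U$, and a single block of size $z$
on $U_0$. The torus $\mathbf T=(\C^*)^p$ rescaling $U_1,\ldots,U_p$ acts on $\Bscr_d$. Write
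$H^*_{\mathbf T}(pt)=\C[\theta_1,\ldots,\theta_p]$ and set $\theta_0=0$.

The fixed points correspond to the maps $f:\{1,\ldots,n\}\to\{0,\ldots,p\}$ whose fibers have sizes
$z,m,\ldots,m$ and which satisfy $f(i)\ne0$ for $i\le d$. The equivariant class $y_i$ restricts at
$f$ to $\theta_{f(i)}$. By Lemma \ref{Springer-lem}, the algebra $B=H^*_{\mathbf T}(\Bscr_d)$ is
finite and free over $\C[\theta]$, and it is generated over $\C[\theta]$ by the $y_i$. By the
localization theorem, $B$ embeds into $\prod_f\C[\theta]$. Hence $B$ is the coordinate ring of the
reduced variety
$$\bigcup_f\{(\theta,y)\in\C^p\times\C^n\ |\ y_i=\theta_{f(i)}\text{ for all }i\}.$$

The group $S_p$ acts on this variety by permuting the $\theta_a$. The ring $B^{S_p}$ is a direct
summand of a free $\C[\theta]^{S_p}$-module, so it is CM. It is generated by $\C[\theta]^{S_p}$ and
the $y_i$. Since $\sum_iy_i^j=m\sum_a\theta_a^j$ for $j\ge1$, it is generated by the $y_i$ alone.
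So it is the coordinate ring of the projection of our variety to $\C^n$, which is $Y^{(k-d)}$ up to
renumbering the coordinates. We conclude by Lemma \ref{reduction-lem}.
\end{proof}

\section{Few vanishing coordinates}\label{small-sec}

\subsection{Two obstructions}

On a CM variety, a function that is regular outside a closed subset of codimension at least $2$ is
regular everywhere. We will exhibit functions on $Y=Y_{\la,z}$ violating this property. For
$2j\le n$ put
$$g_j=\prod_{i=1}^j(y_{2i-1}-y_{2i}),\qquad \sigma=y_1+\ldots+y_n,\qquad
\sigma_j=y_1+\ldots+y_{2j}.$$
Assume that $\la_1>\la_2$. Let $\theta$ be the rational function on $Y$ whose restriction to each
component is the common value of the coordinates in the block of size $\la_1$. It is
$S_n$-invariant.

If $\theta g_j$ is regular on $Y$ then
\begin{equation}\label{lift-eq}
\theta g_j=(\alpha\sigma+\beta\sigma_j)g_j\quad\text{on }Y,\ \text{ for some }\alpha,\beta\in\C.
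\end{equation}
Indeed, choose a homogeneous polynomial representing $\theta g_j$ that transforms under
$(S_2\wr S_j)\times S_{n-2j}$ by the same character as $g_j$. This polynomial is divisible by
$g_j$, and the quotient is an invariant linear form.

\begin{lem}\label{two-parts-lem}
Let $a>b\ge2$ and $1\le z\le a+b-2$. Then $X_{(a,b),z}$ is not CM.
\end{lem}

\begin{proof}
By Lemma \ref{reduction-lem}, it suffices to treat the surface $Y=Y_{(a,b),z}$. Let $\eta$ be the
value on the block of size $b$, so that $\sigma=a\theta+b\eta$. Take $j=z+1$.

We claim that $\theta g_j$ is regular at every point $v\ne0$. If $\theta(v)\neq\eta(v)$ on a
component through $v$, then one of $\theta$, $\eta$ agrees near $v$ with a fixed coordinate
function, so $\theta$ is regular at $v$. Otherwise $v$ has $a+b$ equal nonzero coordinates and $z$
zeros. Then some factor $y_i-y_{i+1}$ of $g_j$ involves two of the nonzero coordinates. Near $v$ we
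have
$$(y_i-y_{i+1})(\theta+\eta)=y_i^2-y_{i+1}^2.$$
Since $(a-b)\theta=\sigma-b(\theta+\eta)$, the claim follows.

Suppose that \eqref{lift-eq} holds. For $\max(0,z-a+1)\le h\le\min(z,b-1)$ there is a component of
$Y$ on which one of the $j$ pairs $(y_{2i-1},y_{2i})$ equals $(\theta,\eta)$, $h$ of them equal
$(\eta,0)$, and the other $z-h$ equal $(\theta,0)$. On this component $g_j\ne0$, so
$$\theta=\alpha(a\theta+b\eta)+\beta\bigl((z-h+1)\theta+(h+1)\eta\bigr).$$
If $z<a+b-2$, there are at least two possible values of $h$, which forces $\beta=0$. If $z=a+b-2$,
there is one value, but $\sigma_j=\sigma$ and we may assume $\beta=0$. In both cases
$\theta=\alpha(a\theta+b\eta)$, which is impossible.
\end{proof}

\begin{lem}\label{hook-lem}
Let $s,z\ge1$ and $m=s+z$. Then $X_{(m,1^s),z}$ is not CM.
\end{lem}

\begin{proof}
Here $n=2m$, and $Y=Y_{(m,1^s),z}$ has dimension $s+1$. Take $j=m$, so that $\sigma_j=\sigma$. Let
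$\eta_1,\ldots,\eta_s$ be the values on the blocks of size one. On a component whose large block
occupies the odd positions, $g_m\ne0$ and $\theta$ is not proportional to
$\sigma=m\theta+\sum\eta_i$. By \eqref{lift-eq}, $\theta g_m$ is not regular.

Outside a closed subset of codimension $2$, a point $v\in Y$ has at least $s$ distinct nonzero
coordinates. We show that $\theta g_m$ is regular at such a point. Choose a component through $v$,
and let $C$ be the set of all $i$ such that $v_i$ equals the value of $\theta$ at $v$ on this
component. Then $|C|\ge m$ if this value is nonzero, and $|C|\ge m+z$ if it is zero. Since $v$ has
at least $z$ zeros and $n<2m+z$, the set $C$ does not depend on the component.

If the value is zero then $|C|=m+z$, and $m\theta=\sum_{h\in C}y_h$ near $v$. The same formula
holds if the value is nonzero and $|C|=m$. In the only remaining case the value is nonzero and
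$|C|=m+1$. Then some factor $y_i-y_{i+1}$ of $g_m$ has $i,i+1\in C$, and near $v$
$$(m-1)\,\theta\,(y_i-y_{i+1})=(y_i-y_{i+1})\sum_{h\in C\setminus\{i,i+1\}}y_h.$$
So $\theta g_m$ is regular at $v$. Thus $Y$ is not CM, and Lemma \ref{reduction-lem} applies.
\end{proof}

\begin{prop}\label{small-prop}
Assume that $1\le z\le\la_1-2$ and that $X_{\la,z}$ is CM. Then all parts of $\la$ are equal, or
$\la=(m^p,1^s)$ with $z+s<m$.
\end{prop}

\begin{proof}
Put $m=\la_1$. Given a collection $\mu$ of parts of $\la$, let $v_\mu\in X_{\la,z}$ be a point at
which the blocks in $\mu$ vanish and the other blocks take generic values.

Suppose that $\la$ has a part $b$ with $2\le b<m$, and take $\mu=(m,b)$. In \eqref{local-eq} for
$v_\mu$ we have $g=r-2$. The partition $\mu^0$ has at least two parts, because $|\mu^0|>m$. So
every other $\mu^i$ has exactly one part, and $\mu^0=\mu$. Thus the germ at $v_\mu$ is that of
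$X_{(m,b),z}\times\C^{r-2}$. This contradicts Lemma \ref{two-parts-lem}.

Hence $\la=(m^p,1^s)$. Suppose that $z+s\ge m$, and take $\mu=(m,1^{m-z})$. Now $|\mu^0|<2m$, so
$\mu^0$ contains at most one part $m$. Exactly $p-1$ of the numbers $n_1,\ldots,n_g$ equal $m$, and
the rest equal $1$. So again $\mu^0=\mu$ and every other $\mu^i$ has one part. This contradicts
Lemma \ref{hook-lem}.
\end{proof}

\subsection{Vanishing via Dunkl operators}

Fix $m\ge2$ and $z\ge1$. Let $H$ be the rational Cherednik algebra of type $B_n$ with Dunkl
operators
$$D_i=\partial_i-\frac1m\sum_{j\ne i}\left(\frac{1-s_{ij}}{x_i-x_j}
+\frac{1-s_{ij}\epsilon_i\epsilon_j}{x_i+x_j}\right)
-\left(\frac12-\frac{z-1}m\right)\frac{1-\epsilon_i}{x_i},$$
where $\epsilon_i$ changes the sign of $x_i$. We use two known facts about it.

The first is a case of Feigin's criterion \cite{Feigin}. Let $c_0$ and $c_1$ be the parameters
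attached to the reflections $s_{ij}$ and $\epsilon_i$. Then the ideal of the stratum of a parabolic
subgroup of type $(A_{m-1})^p\times B_z$ is stable under the Dunkl operators, provided $mc_0=1$ and
$2(z-1)c_0+2c_1=1$. Our parameters satisfy these equations. So, for $\ell=2$, the ring
$\C[X_{(m^p,1^s),z}]$ is a quotient of the polynomial representation $\Delta((n),\emptyset)$.

The second is the linkage principle. Irreducible representations of $W_{B_n}$ are numbered by pairs
of partitions $\tau=(\tau^+,\tau^-)$. Define the \emph{residue} in $\Z/m$ of a box of $\tau^+$ to
be its content, and of a box of $\tau^-$ to be its content plus $z-1$. If $L(\tau')$ is a
composition factor of $\Delta(\tau)$, then $\tau$ and $\tau'$ have the same multiset of residues
(see \cite{Gr1}, \cite{Shan}). Let $\Sigma$ be the set of all $\tau$ having the same residues as
$((n),\emptyset)$.

The next lemma is an instance of the Fock space formalism of \cite{Shan}.

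\begin{lem}\label{block-lem}
Suppose that $n\not\equiv0$ and $n\not\equiv z$ modulo $m$. Let $N$ be a quotient of
$\Delta((n),\emptyset)$. Then $\Ext^*_H(L,N)=0$ for every finite-dimensional $H$-module $L$.
\end{lem}

\begin{proof}
We may assume that $L$ is simple. By linkage, $N$ lies in the triangulated category generated by
the $\nabla(\tau)$ with $\tau\in\Sigma$. Likewise, $L$ lies in the category generated by the
standard modules with one fixed multiset of residues. If $\Ext^*_H(L,N)\ne0$, then
\eqref{costandard-eq} shows that these residues are those of $\Sigma$. So
$[L]=\sum_{\tau\in\Sigma}a_\tau[\Delta(\tau)]$ in the Grothendieck group. Put
$\xi=\sum a_\tau\tau\ne0$.

With respect to the grading by the Euler element, the graded trace of $w\in W_{B_n}$ on $L$ is
$$\frac{\sum_\tau a_\tau\,\mathrm{tr}(w,\tau)\,q^{h_\tau}}{\det(1-qw)}$$
for some numbers $h_\tau$. This has no pole at $q=1$. So the character of $\xi$ vanishes at every
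$w$ having eigenvalue $1$. In particular, $\xi$ restricts to zero on $W_{B_{n-1}}$.

On the real vector space with orthonormal basis given by all pairs of partitions, let $e_i$ be the
operator removing a box of residue $i$ in all possible ways, and let $f_i$ be its adjoint.
Restriction to $W_{B_{n-1}}$ is $\sum_ie_i$. The vectors $e_i\xi$ involve different multisets of
residues, so each of them is zero.

The commutator $[e_i,f_i]$ multiplies $\tau$ by the number of addable boxes of residue $i$ minus
the number of removable ones. This difference depends only on the multiset of residues of $\tau$.
The pair $((n),\emptyset)$ has one removable box, of residue $n-1$. Its addable boxes have residues
$n$, $-1$ and $z-1$. Taking $i=n-1$ and using our hypotheses, we get $[e_i,f_i]\xi=-\xi$. Therefore
$\|f_i\xi\|^2=-\|\xi\|^2$, a contradiction.
\end{proof}

\begin{prop}\label{Dunkl-prop}
If $z\ge1$ and $z+s<m$ then $X_{(m^p,1^s),z}$ is CM.
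\end{prop}

\begin{proof}
By Lemma \ref{reduction-lem} we may take $\ell=2$. Fix $m$ and $z$, allow $p=0$, and use induction
on $n=mp+s+z$. The case $s=0$ is Proposition \ref{equal-prop}, so let $s>0$. Put
$N=\C[X_{(m^p,1^s),z}]$.

Consider \eqref{local-eq} at a point $v\ne0$. Since $s<m$, each $\mu^i=(m^{p_i},1^{s_i})$ is
determined by its size, so the union has a single term. The factors $X_{\mu^i}$ with $i>0$ are CM
by \cite{EGL}, since $s_i<m$. The factor $X_{\mu^0,z}$ is CM by induction. So $N$ is CM away from
the origin, and $H^i_+(N)$ is finite-dimensional for $i<r$.

Suppose that $d=\depth N<r$, and put $L=H^d_+(N)$. This is a nonzero finite-dimensional $H$-module.
If $\varphi$ is a homogeneous invariant of positive degree then $L[\varphi^{-1}]=0$. By flatness of
localization, $\Ext^*_H(L,N[\varphi^{-1}])=0$. The \v Cech complex therefore gives
$$\Ext^d_H(L,N)\simeq\Hom_H(L,H^d_+(N))\ne0.$$
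Since $0<s<z+s<m$, this contradicts Lemma \ref{block-lem}.
\end{proof}

\subsection{Proof of Theorem A}

By Corollary \ref{stable-cor}, we may assume that $z\ge1$ and that $X_\la$ is CM. Conditions (a),
(b) and (c) are sufficient by Propositions \ref{equal-prop}, \ref{Dunkl-prop} and
\ref{large-prop}(i), respectively.

Conversely, let $X_{\la,z}$ be CM. If $z\ge\la_1-1$, then (c) holds by Proposition
\ref{large-prop}(ii). If $z\le\la_1-2$, then (a) or (b) holds by Proposition \ref{small-prop}.
\qed

\section{Computation of the threshold}\label{rho-sec}

\subsection{The partitions $(m^p,1^s)$}

Consider category $\Oscr$ for $S_k$ acting on $\C^k$, with parameter $1/m$. We identify its
Grothendieck group with symmetric functions of degree $k$, by sending $\Delta(\alpha)$ to the Schur
function $s_\alpha$. Then $[N]$ is the Frobenius characteristic of $\sum_i(-1)^i\Tor^P_i(N,\C)$. We
write $h_i$, $e_i$ and $p_i$ for the complete, elementary and power sum symmetric functions. The
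following results are known.

\begin{enumerate}
\item The dominance order is a highest weight order for $\Oscr$, with $(k)$ maximal
\cite{Rouquier}.

\item The ideal of $X_{(m^p,1^s)}$ is a submodule of the polynomial representation. The quotient
has one composition factor $L(\nu^j+(mj))$ for each $j$ with $p\le j\le k/m$. Here $\nu^j$ is the
most dominant partition of $k-mj$ with all parts less than $m$ \cite[\S5]{ES}.

\item One has $[L(\nu^j+(mj))]=h_j[p_m]\cdot[L(\nu^j)]$, where $h_j[p_m]$ is the plethysm
(see \cite{SV}, \cite{Wilcox}, and \cite{EGL} for the case of minimal support).
\end{enumerate}

\begin{proof}[Proof of Theorem B, {\rm (i)} and {\rm (ii)}]
In both cases $M$ is CM by \cite{EGL}. Also $L(\nu^j)=\Delta(\nu^j)$: in case (i) because category
$\Oscr$ for $S_s$ is semisimple, and in case (ii) because $\nu^j$ is a single column. So
$$[M]=h_p[p_m]\,h_s\ \text{ in case (i)},\qquad
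[M]=\sum_{j\ge p}h_j[p_2]\,e_{k-2j}\ \text{ in case (ii)}.$$

The largest number of rows in the Schur expansion of a symmetric function equals its degree as a
polynomial in $h_1,h_2,\ldots$. The Cauchy identity gives
$$\sum_jh_j[p_m]=\sum_\alpha s_\alpha(1,\zeta,\ldots,\zeta^{m-1})\,s_\alpha,$$
where $\zeta$ is a primitive $m$th root of unity. Only diagrams with at most $m$ rows occur here,
and the rectangle $(j^m)$ has coefficient $\pm1$. So $h_j[p_m]$ has degree $m$ for $j\ge1$. Hence
the largest number of rows in $[M]$ is $\rho'=m+1$ in case (i), and $\rho'=s+2$ in case (ii).

It remains to show that $\rho(\la)=\rho'$. The canonical module $\omega$ of $M$ is the graded dual
of $H^r_+(M)$. The Cherednik algebra has an anti-automorphism given by $u_i\mapsto u_i$,
$D_i\mapsto-D_i$ and $w\mapsto w^{-1}$. By \S\ref{O-sec}, this makes $\omega$ an object of $\Oscr$.

We have $\Tor^P_i(\omega,\C)\simeq T_{c-i}\ot\sgn$. So $\rho(\la)$ is the length of the longest
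first row occurring in $\omega/P_+\omega$, while $\rho'$ is the length of the longest first row
occurring in $[\omega]$. By (1), $\rho'$ is also the maximum of $\alpha_1$ over the composition
factors $L(\alpha)$ of $\omega$.

Every constituent of $\omega/P_+\omega$ is the lowest weight of a composition factor, so
$\rho(\la)\le\rho'$. Conversely, choose a composition factor $L(\alpha)$ that is maximal in the
dominance order and has $\alpha_1=\rho'$. Then $\Hom(\omega,\nabla(\alpha))\ne0$. By
\eqref{costandard-eq}, $S^\alpha$ occurs in $\omega/P_+\omega$, so $\rho(\la)\ge\rho'$.
\end{proof}

\subsection{Dilation}

\begin{lem}\label{dilation-lem}
Let $m\la=(m\la_1,\ldots,m\la_r)$, and assume that $X_\la$ and $X_{m\la}$ are CM. Then
$\rho(\la)=|\la|$ if and only if $\rho(m\la)=m|\la|$.
\end{lem}

\begin{proof}
By \eqref{socle-eq}, $\rho(\la)=k$ if and only if the socle of $H^r_+(M)$ contains a nonzero
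invariant. An invariant lies in the socle as soon as it is killed by $u_k$. So the condition is
that multiplication by $u_k$,
$$H^r_+(M^{S_k})\to H^r_+(M^{S_{k-1}}),$$
is not injective.

The ring $M^{S_k}$ is the subalgebra of $\C[\theta_1,\ldots,\theta_r]$ generated by the sums
$\sum_a\la_a\theta_a^j$, $j\ge1$. The ring $M^{S_{k-1}}=M^{S_k}[u_k]$ is the subalgebra of
$\C[\theta]^r$ generated by the diagonal copy of $M^{S_k}$ and by the element
$u_k=(\theta_1,\ldots,\theta_r)$. These data do not change when $\la$ is replaced by $m\la$.
\end{proof}

\begin{proof}[Proof of Theorem B, {\rm (iii)}]
Let $\la=(a,b)$ with $a>b$. For $b=1$ the assertion is part (i). For $b\ge2$, the stratum
$X_{\la,k-2}$ is not CM by Lemma \ref{two-parts-lem}. So $\rho(\la)=k$ by Proposition
\ref{large-prop}(i).

The variety $X_{(2,1^s)}$ is the hypersurface defined by the Vandermonde determinant. Its last
syzygy is the sign representation, so $\rho(2,1^s)=s+2$. The assertion for $(2m,m^s)$ now follows
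from Lemma \ref{dilation-lem}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCES} A.~Brookner, D.~Corwin, P.~Etingof, S.~Sam, {\it On Cohen--Macaulayness of
$S_n$-invariant subspace arrangements}, Int. Math. Res. Not. (2016).

\bibitem{BH} W.~Bruns, J.~Herzog, {\it Cohen--Macaulay rings}, Cambridge University Press, 1998.

\bibitem{EGL} P.~Etingof, E.~Gorsky, I.~Losev, {\it Representations of rational Cherednik algebras
with minimal support and torus knots}, Adv. Math. 277 (2015).

\bibitem{ER} P.~Etingof, E.~Rains, {\it On Cohen--Macaulayness of algebras generated by generalized
power sums}, with an appendix by M.~Feigin, Comm. Math. Phys. 347 (2016).

\bibitem{ES} P.~Etingof, E.~Stoica, {\it Unitary representations of rational Cherednik algebras},
with an appendix by S.~Griffeth, Represent. Theory 13 (2009).

\bibitem{Feigin} M.~Feigin, {\it Generalized Calogero--Moser systems from rational Cherednik
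algebras}, Selecta Math. 18 (2012).

\bibitem{FH} J.~Friedman, P.~Hanlon, {\it On the Betti numbers of chessboard complexes},
J. Algebraic Combin. 8 (1998).

\bibitem{Garst} P.~Garst, {\it Cohen--Macaulay complexes and group actions}, Ph.D. thesis,
University of Wisconsin--Madison, 1979.

\bibitem{GGOR} V.~Ginzburg, N.~Guay, E.~Opdam, R.~Rouquier, {\it On the category $\Oscr$ for
rational Cherednik algebras}, Invent. Math. 154 (2003).

\bibitem{GM} M.~Goresky, R.~MacPherson, {\it On the spectrum of the equivariant cohomology ring},
Canad. J. Math. 62 (2010).

\bibitem{Gr1} S.~Griffeth, {\it Orthogonal functions generalizing Jack polynomials},
Trans. Amer. Math. Soc. 362 (2010).

\bibitem{Gr2} S.~Griffeth, {\it Subspace arrangements and Cherednik algebras},
Int. Math. Res. Not. (2022).

\bibitem{KP} S.~Kumar, C.~Procesi, {\it An algebro-geometric realization of equivariant cohomology
of some Springer fibers}, J. Algebra 368 (2012).

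\bibitem{PV} A.~Polishchuk, M.~Van den Bergh, {\it Semiorthogonal decompositions of the categories
of equivariant coherent sheaves for some reflection groups}, J. Eur. Math. Soc. 21 (2019).

\bibitem{Rouquier} R.~Rouquier, {\it $q$-Schur algebras and complex reflection groups},
Mosc. Math. J. 8 (2008).

\bibitem{Shan} P.~Shan, {\it Crystals of Fock spaces and cyclotomic rational double affine Hecke
algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

\bibitem{SV} P.~Shan, E.~Vasserot, {\it Heisenberg algebras and rational double affine Hecke
algebras}, J. Amer. Math. Soc. 25 (2012).

\bibitem{Spalt} N.~Spaltenstein, {\it The fixed point set of a unipotent transformation on the flag
manifold}, Indag. Math. 38 (1976).

\bibitem{Wilcox} S.~Wilcox, {\it Supports of representations of the rational Cherednik algebra of
type $A$}, Adv. Math. 314 (2017).

\end{thebibliography}
\end{document}
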